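\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\def\R{{\mathbb R}}
\def\L{{\mathcal L}}
\def\E{{\mathcal E}}
\def\T{{\mathcal T}}
\def\cB{{\mathcal B}}
\def\pa{\partial}
\def\ep{\epsilon}
\def\Bbar{{\overline B}}
\def\cleq{\preccurlyeq}
\def\m{{\mathfrak m}}
\def\la{\langle}
\def\ra{\rangle}

\title{Fixed angle inverse scattering with non-constant velocity\\ from plane waves alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We prove that the boundary traces of finitely many plane waves determine the principal coefficients of a time independent second order hyperbolic operator. Oksanen, Rakesh and Salo obtained uniqueness when every plane wave is supplemented by a complementary experiment, whose source is built from the measured response. We remove these experiments. One of the two operators being compared must admit a convex function, and its waves must be free of caustics and satisfy a spanning and a balance condition. The other operator is arbitrary. In particular, $n^2+2n-1$ fixed plane waves distinguish a coefficient matrix that is $C^2$ close to the identity from every other one. The same data determine a Riemannian metric up to a diffeomorphism, and $n+1$ waves suffice for a scalar sound speed or a potential.

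The main tool is a Carleman estimate behind the wave front whose boundary term is split in phase space. Each wave controls the unknown in one part of phase space, and the balance condition lets these parts cover one another.
\end{abstract}

\section{Introduction}

An inhomogeneous medium fills a bounded region. A few plane waves are sent towards it from far away, and the resulting fields are recorded on the boundary of the region. We ask whether these records determine the speed of propagation inside, which may depend on position and on direction. With finitely many waves, the data and the unknown depend on the same number of variables.

Let $B$ be the open unit ball in $\R^n$, $n\ge 2$. We study operators
\begin{equation}\label{eq:L}
\L=\pa_t^2-\E,\qquad \E=a_{ij}(x)\pa_i\pa_j+b_i(x)\pa_i+c(x),
\end{equation}
with smooth real coefficients and $A=(a_{ij})$ symmetric and positive definite. Repeated coordinate indices are summed. The metric attached to $\L$ is $g=A^{-1}$. As in \cite{ORS}, $\L$ is {\bf admissible} if it is defined on $\R^n\times\R$ and $A-I$, $b$, $c$ have compact support in $B$. For a unit vector $\omega$, let $U_\omega$ solve
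\begin{equation}\label{eq:U}
\L U_\omega=0\ \text{ on }\R^n\times\R,\qquad U_\omega=H(t-x\cdot\omega)\ \text{ for }t<-1,
\end{equation}
where $H$ is the Heaviside function. Given a finite set $\Omega$ of directions and a time $T$, the data are
\[
\mathcal F(\L)=\big[\,U_\omega|_{\pa B\times(-\infty,T)}\,\big]_{\omega\in\Omega}.
\]
The following questions are raised in \cite{ORS}, the first one with a single direction.
\begin{itemize}
\item (The $c$ problem.) Does $\mathcal F(\L)$ determine $c$ when $A,b$ are known?
\item (The $A$ problem.) Does $\mathcal F(\L)$ determine $A$ when $b,c$ are known?
\item (The $g$ problem.) Does $\mathcal F(\pa_t^2-\Delta_g)$ determine $g$ up to a diffeomorphism that is the identity outside $B$?
\end{itemize}

For $A=I$, $b=0$, Rakesh and Salo \cite{RS1,RS2} recovered $c$ from two opposite directions by adapting the method of Bukhgeim and Klibanov \cite{BK}. Ma and Salo \cite{MS} extended this to metrics with a product structure, in which the two waves still travel along the same rays. A one-direction result for $A=I$ is claimed in \cite{Si}, although the later paper \cite{ORS} lists that question as open; nothing below depends on its status. Scalar sound speeds close to a constant are treated in \cite{Rom,MPS}. For anisotropic media, \cite{ORSa} shows that plane wave data distinguish the Euclidean metric from all others.

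The closest earlier result is \cite[Theorem 2.8]{ORS}, by Oksanen, Rakesh and Salo. It compares an arbitrary $A'$ with an $A$ satisfying a convexity, a no-caustics and a spanning condition, but it needs more than $\mathcal F(\L)$. For each $\omega$, a boundary source is computed from the measured wave, and the Neumann trace of the resulting \emph{complementary solution} is measured too. The same holds for their result on $c$. They also announce work on the $g$ problem, which was not available to us. The Lorentzian results \cite{ORSd,FO} use a continuum of waves and unknowns that are compactly supported in space-time, so they do not cover the problems above.

{\em We prove uniqueness in the $A$ problem and the $g$ problem from $\mathcal F(\L)$ alone.} As in \cite{ORS}, all geometric assumptions concern only one of the two operators. The complementary solutions are replaced by a balance condition on the directions in which the waves cross each point. It holds for a fixed $\Omega$ whenever $A$ is $C^2$ close to $I$. More generally, it can be met whenever $g$ admits a convex function and no plane wave develops caustics in $\Bbar$. {\em For a potential or a scalar sound speed, a weaker balance condition suffices, and near the Euclidean metric it needs only $n+1$ waves.}

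The proof has the following new ingredients.
\begin{itemize}
\item A Carleman estimate behind a front $t=\alpha(x)$ leaves an indefinite term on the front. In \cite{RS1,MS} two such terms cancel, and in \cite{ORS} the complementary solution erases the front. We keep this term. Its symbol is $\nabla\alpha\cdot V(x,\xi)$, where $V$ is the same for all waves, and we show that its negative part can be given an arbitrarily small coefficient.
\item To use one wave against another, their traces must depend pointwise on a common unknown. We achieve this by applying the transport operator twice and using an identity of Raychaudhuri type.
\item The field $V$ vanishes on the characteristic set of the conjugated Laplacian. We cover this set by tilting the weight by $O(\sigma^{-1/2})$, where $\sigma$ is the Carleman parameter.
\end{itemize}
Several other ideas are borrowed. Comparing two waves at equal delay behind their own fronts is due to Romanov \cite{Rom}. The spanning condition and the transfer of the no-caustics property come from \cite{ORSa,ORS}, and the use of phases as coordinates from \cite{ORSd}. Stripping along convex level sets follows \cite{SU}. Splitting a Carleman boundary term microlocally is familiar from control theory \cite{LR}.

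\section{Statements of the main results}

We write $r_\pm=\max(\pm r,0)$, $\nabla$ for the Euclidean gradient, $\nabla_g=A\nabla$, and $\|\cdot\|_g$ for the Riemannian norm. A function is {\bf strictly convex} if its $g$-Hessian is positive definite. Objects belonging to a second operator $\L'$ carry a prime.

Let $\L$ be admissible and $P_\omega=\{x\cdot\omega=-1\}$. The {\bf rays} are the $g$-geodesics $\gamma_p$, $p\in P_\omega$, with $\gamma_p(-1)=p$ and $\dot\gamma_p(-1)=\omega$. The first arrival time $\alpha_\omega(x)$ is $x\cdot\omega$ if $x\cdot\omega\le-1$, and $d_g(x,P_\omega)-1$ otherwise. Every $x$ equals $\gamma_p(\alpha_\omega(x))$ for some $p$. We quote the following from \cite[Proposition 2.1(b)]{ORS}.

\begin{prop}[The forward problem]\label{prop:forward}
Problem \eqref{eq:U} has a unique distributional solution. It lies in $L^2_{loc}$ and vanishes for $t<\alpha_\omega(x)$. Its wave front set is the union of the null bicharacteristics above the curves $t\mapsto(\gamma_p(t),t)$.
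\end{prop}

In particular, $U_\omega$ has a trace on $\pa B\times\R$, and $\alpha_\omega(x)$ is the least $t$ such that $(x,t)$ lies in its singular support.

\begin{defn}
The direction $\omega$ is {\bf regular} for $g$ if $\alpha_\omega$ is smooth near $\Bbar$. A {\bf progressing wave} for $\L$ on an open set $O\subset\R^n$ is a solution of $\L U=0$ on $O\times\R$ of the form
\[
U(x,t)=u(x,t-\alpha(x))\,H(t-\alpha(x)),
\]
where the phase $\alpha\in C^\infty(O)$ satisfies $\|\nabla_g\alpha\|_g=1$, and $u\in C^\infty(O\times[0,\infty))$ satisfies $u(\cdot,0)>0$.
\end{defn}

The Exterior Injectivity Condition of \cite{ORS} implies regularity, by \cite[Proposition 2.3]{ORS}. Given a phase $\alpha$, set
\[
Z=a_{ij}(\pa_i\alpha)\pa_j,\qquad \theta=(\E-c)\alpha,\qquad \T=2Z+\theta,\qquad P=\pa_s\T-\E .
\]
The integral curves of $Z$ are geodesics. By the chain rule, $\L$ becomes $P$ in the coordinates $(x,s)$, $s=t-\alpha(x)$. Hence a progressing wave satisfies
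\begin{equation}\label{eq:goursat}
Pu=0\ \text{ for }s\ge0,\qquad \T u=0\ \text{ for }s=0.
\end{equation}

\begin{prop}[Structure and transfer]\label{prop:transfer}
Let $\L$ be admissible and let $\omega$ be regular for $g$.
\begin{enumerate}[(a)]
\item Near $\Bbar$, $U_\omega$ is a progressing wave with phase $\alpha_\omega$, and $u(\cdot,0)$ does not depend on $c$. Every ray has velocity $\nabla_g\alpha_\omega$ while it is in $\Bbar$.
\item Let $\L'$ be admissible, $T>\max_{\Bbar}\alpha_\omega$, and $U_\omega=U'_\omega$ on $\pa B\times(-\infty,T)$. Then $U_\omega=U'_\omega$ on $(\R^n\setminus\Bbar)\times(-\infty,T)$, and $\omega$ is regular for $g'$.
\end{enumerate}
\end{prop}

\begin{defn}\label{def:balance}
Let $\alpha_1,\dots,\alpha_N$ be smooth near a set $K$. For a symmetric matrix $M$ put $\ell_k(x)(M)=\nabla\alpha_k(x)^TM\,\nabla\alpha_k(x)$. The family is {\bf spanning} on $K$ if, at each $x\in K$, the $\ell_k(x)$ have no common zero $M\ne0$. It is {\bf balanced} on $K$ if there is a $C_0$ with
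\begin{equation}\label{eq:balance}
\sum_{k=1}^N(\nabla\alpha_k(x)\cdot V)_-\,|\ell_k(x)(M)|^2\le C_0\sum_{k=1}^N(\nabla\alpha_k(x)\cdot V)_+\,|\ell_k(x)(M)|^2
\end{equation}
for all $x\in K$, $V\in\R^n$ and symmetric $M$. It is {\bf scalar balanced} if \eqref{eq:balance} holds with $M\in\R$ and $\ell_k(x)(M)=M$.
\end{defn}

There is a simple sufficient condition when $K$ is compact. Suppose that for all $x\in K$ and $V\neq0$,
\begin{equation}\label{eq:half}
\text{the }\ell_k(x)\text{ with }\nabla\alpha_k(x)\cdot V>0\text{ have no common zero }M\ne0.
\end{equation}
By compactness, the sum on the right of \eqref{eq:balance} is then at least a positive multiple of $|V||M|^2$, so the family is spanning and balanced. Likewise, it is scalar balanced if at each $x$ every open half space through the origin contains some $\nabla\alpha_k(x)$.

In the three theorems below, $\L$ and $\L'$ are admissible, $\Omega=\{\omega_1,\dots,\omega_N\}$, and $\alpha_k=\alpha_{\omega_k}$, $U_k=U_{\omega_k}$. The hypotheses are taken from the following list, which concerns $g=A^{-1}$ only:
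\begin{enumerate}[(a)]
\item there is a smooth strictly convex function $\kappa:\Bbar\to\R$;
\item every $\omega_k$ is regular for $g$;
\item $\{\alpha_k\}$ is spanning on $\Bbar$;
\item $\{\alpha_k\}$ is balanced on $\Bbar$.
\end{enumerate}
Under (a), the lengths of the geodesic segments in $\Bbar$ have a finite supremum $L$. We put
\[
T_*=L+\max_k\max_{\Bbar}\alpha_k .
\]

\begin{theorem}[Uniqueness for a scalar coefficient]\label{thm:scalar}
Assume (a), (b), and that $\{\alpha_k\}$ is scalar balanced on $\Bbar$. Let $T>T_*$ and $\mathcal F(\L)=\mathcal F(\L')$. If $A'=A$ and $b'=b$, then $c'=c$. If $b'=b$, $c'=c$ and $A'=\rho A$ for a function $\rho$, then $\rho=1$.
\end{theorem}

\begin{theorem}[Uniqueness for the $A$ problem]\label{thm:A}
Assume (a)--(d), $b'=b$ and $c'=c$. If $T>T_*$ and $\mathcal F(\L)=\mathcal F(\L')$, then $A'=A$.
\end{theorem}

\begin{theorem}[Uniqueness for the $g$ problem]\label{thm:g}
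Assume (a)--(d) and $c=c'=0$, with no relation between $b$ and $b'$. If $T>T_*$ and $\mathcal F(\L)=\mathcal F(\L')$, then there is a diffeomorphism $\Psi$ of $\R^n$, equal to the identity outside $B$, such that
\begin{equation}\label{eq:inter}
\E(f\circ\Psi)=(\E'f)\circ\Psi\qquad\text{for all smooth }f.
\end{equation}
In particular $g=\Psi^*g'$. This applies to $\E=\Delta_g$, $\E'=\Delta_{g'}$.
\end{theorem}

\begin{prop}[Choice of directions]\label{prop:directions}\
\begin{enumerate}[(i)]
\item Let $T>3$. There are a set $\Omega$ of $n^2+2n-1$ directions and an $\ep>0$ such that (a)--(d) and $T>T_*$ hold whenever $\|A-I\|_{C^2}<\ep$. For Theorem \ref{thm:scalar}, one may instead take any $n+1$ directions whose convex hull has $0$ in its interior.
\item If (a) holds and every direction is regular for $g$, then (b)--(d) hold for some finite $\Omega$.
\end{enumerate}
\end{prop}

\noindent Remarks:
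\begin{itemize}
\item By (i), in three dimensions $14$ plane waves distinguish any $A$ near $I$ from every other admissible $A'$. Four waves do the same for a scalar sound speed.
\item Compared with \cite[Theorem 2.8]{ORS}, Theorem \ref{thm:A} uses no complementary data, assumes regularity in place of exterior injectivity, and allows $\kappa$ to have critical points. It adds (d), which calls for more directions, so the two sets of hypotheses are not nested.
\item A time reversed complementary solution has phase $-\alpha_k$, and a family closed under change of sign satisfies \eqref{eq:balance} with $C_0=1$. Complementary solutions may thus be viewed as one way of enforcing balance.
\item A single wave is never balanced, so we obtain nothing on the one-direction problem. We do not prove stability.
\end{itemize}

All three theorems rest on the following local statement.

\begin{prop}[Local uniqueness]\label{prop:local}
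Let $\L,\L'$ be of the form \eqref{eq:L} on a neighborhood $O$ of $x_0$, with progressing waves $U_k,U_k'$ on $O$, $k=1,\dots,N$. Let $\kappa$ be strictly convex on $O$ with $\nabla\kappa(x_0)\ne0$. Suppose that, for some $T_1>\max_k\alpha_k(x_0)$,
\[
\L=\L'\quad\text{and}\quad U_k=U_k'\ \text{ for all }k\qquad\text{on }\{x\in O:\kappa(x)>\kappa(x_0)\}\times(-\infty,T_1).
\]
Suppose also that one of the following holds on $O$.
\begin{enumerate}
\item[(A)] $b=b'$, $c=c'$, and $\{\alpha_k\}$ is spanning and balanced.
\item[(G)] $c=c'$, $\{\alpha_k\}$ is spanning and balanced, $\alpha_k=\alpha_k'$ for $k\le n$, and $\nabla\alpha_1,\dots,\nabla\alpha_n$ are linearly independent.
\item[(R)] $A'=\rho A$, $b=b'$, $c=c'$, and $\{\alpha_k\}$ is scalar balanced.
\item[(C)] $A=A'$, $b=b'$, $\{\alpha_k\}$ is scalar balanced, and $\alpha_k=\alpha_k'$, $u_k(\cdot,0)=u_k'(\cdot,0)$ for all $k$.
\end{enumerate}
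Then $\L=\L'$ near $x_0$.
\end{prop}

We also use Tataru's unique continuation theorem \cite{Ta}, in the global form of the Holmgren--John theorem; see \cite{KKL,LL}. Convolution in $t$ reduces the statement below to the case of smooth solutions.

\begin{theorem}[Tataru]\label{thm:tataru}
Let $\L$ be of the form \eqref{eq:L} on an open set $O$, and let $O_0\subset O$ be open. Suppose $W\in L^2_{loc}$ solves $\L W=0$ on $O\times(-\infty,T)$ and vanishes on $O_0\times(-\infty,T)$. Then $W=0$ where $t<T-d(x)$. Here $d(x)$ is the infimum of the $g$-lengths of curves in $O$ from $x$ to $O_0$.
\end{theorem}

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:trace} proves the estimate on the front for one wave.
\item Section \ref{sec:local} combines several waves to prove Proposition \ref{prop:local}.
\item Section \ref{sec:A} proves Theorems \ref{thm:scalar} and \ref{thm:A}, and Section \ref{sec:g} proves Theorem \ref{thm:g}.
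\item The appendix proves Propositions \ref{prop:transfer} and \ref{prop:directions} and collects the computations.
\end{itemize}

\section{The estimate on the wave front}\label{sec:trace}

Fix a phase $\alpha$ near $x_0$ and a strictly convex $\phi$ with $Z\phi(x_0)\ne0$. Let $\nu=\nabla_g\phi$, let $D_r$ be the Euclidean ball of radius $r$ about $x_0$, and let $Q=\R^n\times[0,\infty)$. For $\sigma\ge1$ put $\Lambda(\xi)=(\sigma^2+|\xi|^2)^{1/2}$. For real functions $F(x)$ and $W(x,s)$ define
\[
\|F\|_j=\|\Lambda(D)^jF\|_{L^2(\R^n)},\quad \|W\|_{j,Q}^2=\int_0^\infty\|W(\cdot,s)\|_j^2\,ds,\quad \|W\|_*^2=\|W\|_{1,Q}^2+\|\pa_sW\|_{0,Q}^2,
\]
and $W_0=W(\cdot,0)$. Note that $\sigma\|F\|_j\le\|F\|_{j+1}$. The weight is
\[
\varphi(x,s)=\phi(x)+\mu s-\ep_0s^2 ,
\]
and for an operator $\mathcal D$ we write $\mathcal D_\sigma=e^{\sigma\varphi}\mathcal De^{-\sigma\varphi}$. The boundary form is
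\begin{align*}
\cB(F)=\int\Big\{&\big(\|\nabla_gF\|_g^2-\sigma^2\|\nu\|_g^2F^2\big)Z\phi-2(\nu\cdot\nabla F)ZF\\
&+2\mu\big((ZF)^2+\sigma^2(Z\phi)^2F^2\big)\Big\}\,|g|^{1/2}dx ,
\end{align*}
where $|g|=\det g$. The next lemma is a standard computation, given in Subsection \ref{sub:carleman}.

\begin{lemma}\label{lem:carleman}
For every small $\ep_0>0$ there are $r_0,\mu_0\in(0,1)$ and $C,\sigma_0$ such that the following hold for $0\le\mu\le\mu_0$ and $\sigma\ge\sigma_0$. If $W\in C_c^\infty(D_{r_0}\times[0,r_0))$, then
\begin{equation}\label{eq:carl}
C^{-1}\sigma\|W\|_*^2+\sigma\cB(W_0)\le C\|P_\sigma W\|_{0,Q}^2+C\|W_0\|_1^2 .
\end{equation}
If $F\in C_c^\infty(D_{r_0})$, then
\begin{align}
\sigma\|F\|_j&\le C\min(\|Z_\sigma F\|_j,\|\T_\sigma F\|_j),\qquad j=0,1,2,\label{eq:transport}\\
\|F\|_2&\le C\|\E_\sigma F\|_0+C\sigma^2\|F\|_0,\label{eq:ell}\\
\|F\|_3&\le C\sigma^{1/2}\|\E_\sigma F\|_1.\label{eq:ellcarl}
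\end{align}
\end{lemma}

We shrink $r_0$ so that $Z\phi\neq0$ on $\overline{D}_{r_0}$, and put $r=r_0/4$. The symbol of $\cB$ is $\Lambda^2(X+\mu Y)$, where
\begin{equation}\label{eq:XV}
X=\Lambda^{-2}|g|^{1/2}\,\nabla\alpha\cdot V,\qquad V(x,\xi)=(\xi^TA\xi-\sigma^2\|\nu\|_g^2)\,\nu-2(\nu\cdot\xi)A\xi,
\end{equation}
and $Y=2\Lambda^{-2}|g|^{1/2}((Z\cdot\xi)^2+\sigma^2(Z\phi)^2)$. {\em The vector $V$ does not depend on $\alpha$.} Both $X$ and $Y$ are homogeneous of degree $0$ in $(\sigma,\xi)$. On the unit sphere of these variables, $Y=0$ forces $\sigma=0$ and $Z\cdot\xi=0$, and then $X=|g|^{1/2}(\xi^TA\xi)Z\phi\ne0$. Hence
\begin{equation}\label{eq:XY}
|X|+Y\ge C^{-1}\qquad\text{on }D_{r_0}\times\R^n.
\end{equation}

Fix a real $\chi\in C_c^\infty(B)$ with $\int\chi^2=1$. For $R\ge1$ put
\[
\delta=R\sigma^{-1/2},\qquad \chi_y(x)=\delta^{-n/2}\chi\Big(\frac{x-y}\delta\Big),\qquad \widetilde F(y,\xi)=(2\pi)^{-n/2}\Lambda(\xi)\,\widehat{\chi_yF}(\xi).
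\]
Since $\int\chi\nabla\chi=0$, we have $\int\|\chi_yF\|_1^2\,dy=\|F\|_1^2+\delta^{-2}\|\nabla\chi\|_{L^2}^2\|F\|_0^2$. So for large $\sigma$,
\begin{equation}\label{eq:window}
\|F\|_1^2\le\int\|\chi_yF\|_1^2\,dy=\iint|\widetilde F|^2\,dy\,d\xi\le2\|F\|_1^2 .
\end{equation}

\begin{prop}\label{prop:trace}
For every $\ep\in(0,1)$ there are $R$ and $C_\ep$ such that, for large $\sigma$, all $\mu\in[0,\mu_0]$ and all $W\in C_c^\infty(D_r\times[0,r))$,
\[
C_\ep^{-1}\sigma\|W\|_*^2+\sigma\iint(X_+-\ep X_-+\ep\mu Y)\,|\widetilde{W_0}|^2\,dy\,d\xi\le C_\ep\big(\|P_\sigma W\|_{0,Q}^2+\sigma^{1/2}\|W_0\|_1^2\big).
\]
\end{prop}

\begin{proof}
Constants $C$ in this proof are independent of $\ep,R,\mu,\sigma,y$. Take $\sigma$ so large that $\delta<r$; then only $y\in D_{2r}$ matter. Let $\psi\in C_c^\infty(D_{r_0})$ equal $1$ on $D_{2r}$. Let $q=q_y(\xi)$ be either
\[
q=1\qquad\text{or}\qquad q=\min\big(1,\ X_+(y,\xi)/\delta\big).
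\]
In both cases $q$ is even and Lipschitz, $0\le q\le1$, and $|\nabla q|\le C/(\delta\Lambda)$. We apply \eqref{eq:carl} to the real function $W^y=\psi\,q(D)(\chi_yW)$ and integrate in $y$.

\smallskip\noindent\underline{The source term.}
We have
\[
|q(\xi)-q(\eta)|\,\Lambda(\eta)\le C\delta^{-1}|\xi-\eta| .
\]
This follows from the gradient bound if $|\xi-\eta|\le\Lambda(\eta)/2$, and from $0\le q\le1$ otherwise. By Young's inequality on the Fourier side,
\begin{equation}\label{eq:comm}
\|[p,q(D)]F\|_0\le C\delta^{-1}\big\||\xi|\hat p\big\|_{L^1}\|F\|_{-1},\qquad p\in C_c^\infty(\R^n).
\end{equation}
The operator $P_\sigma=(\pa_s-\sigma\pa_s\varphi)\T_\sigma-\E_\sigma$ is a sum of terms $p(x,s)\sigma^j\pa_x^\gamma\pa_s^l$ with $j+|\gamma|+l\le2$ and $l\le1$. The coefficients are smooth, uniformly in $\mu$, and we may cut them off outside $D_{r_0}$. Write
\[
P_\sigma W^y=[P_\sigma,\psi]q(D)\chi_yW+\psi[P_\sigma,q(D)]\chi_yW+\psi q(D)[P_\sigma,\chi_y]W+\psi q(D)\chi_yP_\sigma W.
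\]
By \eqref{eq:comm}, the first two terms have $\|\cdot\|_{0,Q}$ norm at most $C\delta^{-1}\|\chi_yW\|_*$. For the third, use $\int|\nabla^j\chi_y|^2dy\le C\delta^{-2j}$ and $\delta^{-1}\le\sigma$. With \eqref{eq:window} this gives
\begin{equation}\label{eq:source}
\int\|P_\sigma W^y\|_{0,Q}^2\,dy\le C\|P_\sigma W\|_{0,Q}^2+C\delta^{-2}\|W\|_*^2 .
\end{equation}

\smallskip\noindent\underline{The boundary term.}
Let $d_0=\sigma$, $d_i=\pa_i$, and write $\cB(F)=\sum_{i,l}\int\mathfrak b_{il}(x)\,d_iF\,d_lF\,dx$. Put $F_y=\chi_yW_0$. In $\cB(\psi q(D)F_y)$, the terms in which $\psi$ is differentiated are at most $C\sigma^{-1}\|F_y\|_1^2$. Next, $|\psi(x)^2\mathfrak b_{il}(x)-\mathfrak b_{il}(y)|\le C|x-y|$, and
\[
\big\||x-y|\,q(D)d_iF_y\big\|_0\le C\big\||x-y|\,d_iF_y\big\|_0+C\|\nabla q\|_\infty\|d_iF_y\|_0\le C\Big(\delta+\frac1{\delta\sigma}\Big)\|F_y\|_1 .
\]
Both $1/\sigma$ and $1/(\delta\sigma)$ are at most $\delta$. So we may freeze the coefficients at $y$, and Plancherel's theorem gives
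\begin{equation}\label{eq:freeze}
\Big|\cB(W^y_0)-\int q^2(X+\mu Y)(y,\xi)\,|\widetilde{W_0}(y,\xi)|^2\,d\xi\Big|\le C\delta\|F_y\|_1^2 .
\end{equation}

\smallskip\noindent\underline{Conclusion.}
Let $\mathcal R=\|P_\sigma W\|_{0,Q}^2+\delta^{-2}\|W\|_*^2+\sigma\delta\|W_0\|_1^2$. For $q=1$ we have $W^y=\chi_yW$, and \eqref{eq:carl}, \eqref{eq:window}, \eqref{eq:source}, \eqref{eq:freeze} give
\[
C^{-1}\sigma\|W\|_*^2+\sigma\iint(-X_-+\mu Y)|\widetilde{W_0}|^2\le C\mathcal R .
\]
For the second choice of $q$ we have $q^2(X+\mu Y)\ge X_+-\delta$, so
\[
\sigma\iint X_+|\widetilde{W_0}|^2\le C\mathcal R .
\]
Add $\ep$ times the first inequality to the second. Since $\delta^{-2}=\sigma/R^2$, the term $\delta^{-2}\|W\|_*^2$ is absorbed once $R^2$ is a large multiple of $1/\ep$. Finally, $\sigma\delta=R\sigma^{1/2}$.
\end{proof}

\section{Proof of Proposition \ref{prop:local}}\label{sec:local}

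We first treat the case in which no ray is tangent to the level set of $\kappa$ at $x_0$.

\begin{lemma}\label{lem:trans}
Let $\L,\L',U_k,U_k',\kappa$ be as in the first two sentences of Proposition \ref{prop:local}, and assume one of (A), (G), (R), (C). Suppose $Z_k\kappa(x_0)\ne0$ for all $k$. Suppose that, for $x$ near $x_0$ with $\kappa(x)>\kappa(x_0)$ and for $0\le s<s_0$, we have $\L=\L'$, $\alpha_k=\alpha_k'$ and $u_k=u_k'$. Then $\L=\L'$ near $x_0$.
\end{lemma}

\subsection{Notation}

Take $\phi=\kappa-\kappa(x_0)-\ep_1|x-x_0|^2$, with $\ep_1>0$ so small that $\phi$ is strictly convex near $x_0$. Fix $\ep_0,\mu_0$ and a small $r_0<s_0$ so that Section \ref{sec:trace} applies to every $\alpha_k$. We set
\[
\mu=\beta\sigma^{-1/2},
\]
where $\beta\ge1$ is chosen at the end. A quantity is {\em negligible} if it is $O(e^{-c_0\sigma})$ for some $c_0>0$. We write $I\cleq J$ if $I\le CJ$ up to a negligible term, for large $\sigma$, with {\em $C$ independent of $\sigma$ and $\beta$}. How large $\sigma$ must be may depend on $\beta$.

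Call a smooth, $\sigma$-independent function of $x$ or $(x,s)$ {\em one-sided} if it vanishes where $\kappa>\kappa(x_0)$. Fix $\zeta\in C_c^\infty(D_r)$ equal to $1$ near $x_0$, and $\zeta_1\in C_c^\infty([0,r))$ equal to $1$ near $0$. For one-sided $f(x)$ and $w(x,s)$ put
\[
f^\sigma=e^{\sigma\phi}\zeta f,\qquad w^\sigma=e^{\sigma\varphi}\zeta\zeta_1w,\qquad [f]_j=\|f^\sigma\|_j,\qquad [w]_{j,Q}=\|w^\sigma\|_{j,Q}.
\]
On the support of a one-sided function, $\phi\le-\ep_1|x-x_0|^2$. So any term in which $\zeta$ or $\zeta_1$ is differentiated is negligible. Thus $\mathcal D_\sigma w^\sigma-(\mathcal Dw)^\sigma$ is negligible in all our norms for every differential operator $\mathcal D$, and \eqref{eq:transport}--\eqref{eq:ellcarl} pass to the norms $[\,\cdot\,]$.

With $E(s)=e^{\sigma(\mu s-\ep_0s^2)}$ we have, for large $\sigma$,
\begin{equation}\label{eq:E}
\int_0^\infty E^2\,ds\le e^{\beta^2/(2\ep_0)}\Big(\frac{\pi}{2\ep_0\sigma}\Big)^{1/2}\le1 .
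\end{equation}
Hence $[a(x,s)f(x)]_{j,Q}\cleq[f]_j$ for smooth $a$.

Finally, $\mathcal O(f_1,f_2,\dots)$ denotes a linear combination of the components of $f_1,f_2,\dots$ with smooth $\sigma$-independent coefficients. The list of all derivatives of $f$ of order at most $j$ is written $\pa^{\le j}f$.

\subsection{A common form for the four cases}

Let $\ell_k$ be as in Definition \ref{def:balance}, acting on matrices in cases (A), (G) and on scalars in cases (R), (C). We claim that there are $j\in\{1,2\}$, one-sided functions $w_k(x,s)$, $M(x)$, $e_k(x)$, finitely many one-sided $f_i(x)$, and smooth nonvanishing $\lambda_k(x)$, such that
\begin{gather}
P_kw_k=\sum_i a_{k,i}(x,s)f_i(x)\quad\text{with smooth }a_{k,i},\label{eq:S1}\\
m_k:=(\T_k^jw_k)|_{s=0}=\lambda_k\,\ell_k(M)+e_k,\label{eq:S2}\\
[f_i]_1\cleq\sigma^{1-j}\m,\qquad [e_k]_1\cleq\sigma^{-1/2}\m,\qquad\text{where }\m:=\sum_k[m_k]_1,\label{eq:S3}
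\end{gather}
and such that the coefficients of $\L-\L'$ are $\mathcal O(f_1,f_2,\dots)$.

\smallskip\noindent\underline{Case (C).}
Let $\bar c=c-c'$. By \eqref{eq:goursat}, $P_k(u_k-u_k')=\bar c\,u_k'$, and by assumption $u_k-u_k'=0$ at $s=0$. So $w_k=\pa_s(u_k-u_k')$ satisfies
\[
P_kw_k=\bar c\,\pa_su_k',\qquad \T_kw_k|_{s=0}=u_k'(\cdot,0)\,\bar c .
\]
Take $j=1$, $M=f_1=\bar c$, $\lambda_k=u_k'(\cdot,0)$ and $e_k=0$.

\smallskip\noindent\underline{Cases (A), (G), (R).}
Take $j=2$, $w_k=u_k-u_k'$, and put
\[
\bar A=A-A',\qquad\bar b=b-b',\qquad\bar\alpha_k=\alpha_k-\alpha_k',\qquad h_k=\theta_k-\theta_k'.
\]
Write $\bar\alpha$ and $h$ for the lists of all $\bar\alpha_k$ and all $h_k$. Subtracting the eikonal equations gives
\[
\nabla\alpha_k^T\bar A\,\nabla\alpha_k=-\nabla\bar\alpha_k^TA'\,(\nabla\alpha_k+\nabla\alpha_k').
\]
In case (R), the left side is $1-\rho$. In the other cases, the map $M\mapsto(\ell_k(x)(M))_k$ is injective, so it has a left inverse that is smooth in $x$. In every case,
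\begin{equation}\label{eq:Abar}
\bar A=\mathcal O(\pa^{\le1}\bar\alpha).
\end{equation}
Consequently $Z_k-Z_k'$ has coefficients $\mathcal O(\pa^{\le1}\bar\alpha)$, and
\begin{equation}\label{eq:h}
h_k=\E\bar\alpha_k+\bar b\cdot\nabla\alpha_k+\mathcal O(\pa^{\le1}\bar\alpha).
\end{equation}
In cases (A) and (R), $\bar b=0$. In case (G), we solve \eqref{eq:h} for $\bar b$ using $k\le n$. Thus
\begin{equation}\label{eq:b}
\bar b=\mathcal O(h,\pa^{\le1}\bar\alpha).
\end{equation}
By \eqref{eq:goursat},
\[
P_kw_k=-(\T_k-\T_k')\pa_su_k'+(\E-\E')u_k'=\mathcal O(h,\pa^{\le1}\bar\alpha).
\]
This is \eqref{eq:S1}, with the $f_i$ the components of $h$ and $\pa^{\le1}\bar\alpha$.

At $s=0$, \eqref{eq:goursat} gives $\T_kw_k=-(\T_k-\T_k')u_k'=-u_k'h_k+\mathcal O(\pa^{\le1}\bar\alpha)$. Apply $\T_k$ again and use \eqref{eq:h}. With $\lambda_k=-2u_k'(\cdot,0)$, we get
\begin{equation}\label{eq:mk}
m_k=\lambda_kZ_kh_k+\mathcal O(\pa^{\le2}\bar\alpha,\bar b).
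\end{equation}
The identity of Subsection \ref{sub:ray} and \eqref{eq:Abar} give a one-sided $M$, {\em independent of $k$}, with
\begin{equation}\label{eq:Zh}
Z_kh_k=\ell_k(M)+\mathcal O(\pa^{\le2}\bar\alpha,\bar b).
\end{equation}
So \eqref{eq:S2} holds with $e_k=\mathcal O(\pa^{\le2}\bar\alpha,\bar b)$.

To prove \eqref{eq:S3}, put $\mathfrak a=\sum_k[\bar\alpha_k]_3$ and $\mathfrak h=\sum_k[h_k]_1$. By \eqref{eq:ellcarl}, \eqref{eq:h} and \eqref{eq:b},
\[
\mathfrak a\cleq\sigma^{1/2}(\mathfrak h+\sigma^{-1}\mathfrak a).
\]
Hence $\mathfrak a\cleq\sigma^{1/2}\mathfrak h$ and $[\bar b]_1\cleq\mathfrak h$. By \eqref{eq:transport} and \eqref{eq:mk},
\[
\sigma\mathfrak h\cleq\sum_k[Z_kh_k]_1\cleq\m+\mathfrak a+[\bar b]_1\cleq\m+\sigma^{1/2}\mathfrak h .
\]
Therefore $\mathfrak h\cleq\sigma^{-1}\m$ and $\mathfrak a\cleq\sigma^{-1/2}\m$. Since $[f_i]_1\cleq\mathfrak h+\sigma^{-1}\mathfrak a$ and $[e_k]_1\cleq\mathfrak a+\mathfrak h$, this proves \eqref{eq:S3}.

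\subsection{The equation for $\T^jw$}

Fix $k$ and drop it from the notation. Put $F=Pw$, $v=\T^jw$ and $z=\T^{j-1}w$. The commutator $\mathcal C=[P,\T]=[\T,\E]$ is a second order operator in $x$ alone, and
\[
[P,\T^2]=2\mathcal C\T+[\T,\mathcal C].
\]
If $j=2$, then \eqref{eq:transport} gives $[w]_{2,Q}\cleq\sigma^{-1}[z]_{2,Q}$. So for either value of $j$,
\[
[Pv-\T^jF]_{0,Q}\cleq[z]_{2,Q},\qquad [Pz-\T^{j-1}F]_{0,Q}\cleq\sigma^{-1}[z]_{2,Q}.
\]
Now $\E z=\pa_sv-Pz$, and $[F]_{1,Q}\cleq\m$ by \eqref{eq:E} and \eqref{eq:S3}. Using \eqref{eq:ell}, and \eqref{eq:transport} in the form $\sigma^2[z]_{0,Q}\cleq\sigma[v]_{0,Q}$, we find
\[
[z]_{2,Q}\cleq[\pa_sv]_{0,Q}+\m+\sigma^{-1}[z]_{2,Q}+\sigma[v]_{0,Q}.
\]
Hence $[z]_{2,Q}\cleq\|v^\sigma\|_*+\m$, and
\begin{equation}\label{eq:Pv}
\|P_\sigma v^\sigma-(\T^jF)^\sigma\|_{0,Q}\cleq\|v^\sigma\|_*+\m .
\end{equation}

When $j=2$, the term $\T^jF$ contains one more derivative of the $f_i$ than \eqref{eq:S3} controls. We remove it by solving an elliptic equation. By \eqref{eq:S1},
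\[
(\T^jF)^\sigma=E(s)\sum_la_l(x,s)G_l(x),
\]
where $a_l\in C_c^\infty(D_r\times[0,r))$ and each $G_l$ has the form $(\pa^\gamma f_i)^\sigma$ with $|\gamma|\le j$. Thus
\[
\|G_l\|_{-1}\cleq\sum_i[f_i]_{j-1}\cleq\sigma^{j-2}\sum_i[f_i]_1\cleq\sigma^{-1}\m .
\]
Extend $A$ from $D_r$ to $\R^n$, smooth, positive definite and constant near infinity. Let $K_l\in H^1(\R^n)$ solve $(\sigma^2-\pa_pa_{pq}\pa_q)K_l=G_l$. Then $K_l$ is smooth and $\|K_l\|_1\le C\|G_l\|_{-1}$. Put $W^\sharp=E\sum_la_lK_l$. Since $(\pa_s-\sigma\pa_s\varphi)E=0$,
\[
P_\sigma(Ea_lK_l)=E\big(\T_\sigma(K_l\,\pa_sa_l)-\E_\sigma(a_lK_l)\big).
\]
This differs from $Ea_lG_l$ by at most $CE(\sigma|\nabla K_l|+\sigma^2|K_l|)$. By \eqref{eq:E},
\[
\|P_\sigma W^\sharp-(\T^jF)^\sigma\|_{0,Q}\cleq\m,\qquad\|W^\sharp\|_*+\|W_0^\sharp\|_1\cleq\sigma^{-1}\m .
\]

Restore the index and put $W_k=v_k^\sigma-W_k^\sharp\in C_c^\infty(D_r\times[0,r))$. From \eqref{eq:Pv}, \eqref{eq:S2} and \eqref{eq:S3},
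\begin{gather}
\|P_{k,\sigma}W_k\|_{0,Q}\cleq\|W_k\|_*+\m,\qquad \m\cleq\sum_k\|W_{k,0}\|_1\cleq\m,\label{eq:Wk}\\
\|W_{k,0}-\lambda_k\ell_k(M^\sigma)\|_1\cleq\sigma^{-1/2}\m .\label{eq:Wk0}
\end{gather}
Also $\|M^\sigma\|_1\cleq\m$. This follows from \eqref{eq:S2} and \eqref{eq:S3}, using the spanning condition in the matrix cases.

\subsection{End of the proof of Lemma \ref{lem:trans}}

Define $r_k(y,\xi)$ by
\[
\widetilde{W_{k,0}}(y,\xi)=\lambda_k(y)\,\ell_k(y)\big(\widetilde{M^\sigma}(y,\xi)\big)+r_k(y,\xi).
\]
By \eqref{eq:XV}, $X_k$ is $\nabla\alpha_k(y)\cdot V(y,\xi)$ times a positive factor independent of $k$. Apply \eqref{eq:balance} to the real and imaginary parts of $\widetilde{M^\sigma}(y,\xi)$. Since $X_k$ and $\lambda_k^{\pm1}$ are bounded,
\[
\sum_k(X_k)_-|\widetilde{W_{k,0}}|^2\le C_1\sum_k(X_k)_+|\widetilde{W_{k,0}}|^2+C_1\sum_k|r_k|^2,
\]
with $C_1$ independent of $R,\beta,\sigma$.

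Fix $\ep=1/(2C_1+1)$, and let $R$ be large enough for Proposition \ref{prop:trace} to hold for every $k$. Because $X_+-\ep X_-=\ep|X|+2\ep(C_1X_+-X_-)$, we obtain from \eqref{eq:XY} that
\begin{align}
\sum_k\big((X_k)_+-\ep(X_k)_-+\ep\mu Y_k\big)|\widetilde{W_{k,0}}|^2
&\ge\ep\sum_k(|X_k|+\mu Y_k)|\widetilde{W_{k,0}}|^2-\sum_k|r_k|^2\notag\\
&\ge C^{-1}\mu\sum_k|\widetilde{W_{k,0}}|^2-\sum_k|r_k|^2.\label{eq:point}
\end{align}
For smooth $p$ we have $\|(p-p(y))\chi_yM^\sigma\|_1\le C\delta\|\chi_yM^\sigma\|_1$. Together with \eqref{eq:window} and \eqref{eq:Wk0}, this gives $\|r_k\|_{L^2}\cleq\sigma^{-1/2}\m$.

Now sum Proposition \ref{prop:trace} over $k$, and use \eqref{eq:point}, \eqref{eq:window} and \eqref{eq:Wk}. The result is
\[
\sigma\sum_k\|W_k\|_*^2+\sigma\mu\,\m^2\cleq\sum_k\|W_k\|_*^2+\sigma^{1/2}\m^2 .
\]
The first term on the right is absorbed for large $\sigma$. As $\sigma\mu=\beta\sigma^{1/2}$, we get $\beta\,\m^2\cleq\m^2$ with a constant independent of $\beta$. Fixing $\beta$ large shows that $\m$ is negligible.

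By \eqref{eq:S3}, $\|e^{\sigma\phi}\zeta f_i\|_{L^2}=O(e^{-c_0\sigma})$ for some $c_0>0$. So $\zeta f_i=0$ where $\phi>-c_0$. Since $\phi(x_0)=0$, every $f_i$ vanishes near $x_0$, and Lemma \ref{lem:trans} follows. \qed

\subsection{Removing the transversality assumption}

Assume the hypotheses of Proposition \ref{prop:local}. Let $K$ be the support of the coefficients of $\L-\L'$, and suppose $x_0\in K$. Put $\nu_0=\nabla\kappa(x_0)$, and fix a closed ball $D\subset O$ about $x_0$ on which $\nu_0\cdot\nabla\kappa>0$. The point $x_0$ maximizes $\kappa$ on $K\cap D$.

We claim that there are $\kappa_1$ arbitrarily $C^2$ close to $\kappa$ near $D$, and $x_1\in K$ arbitrarily close to $x_0$, such that $x_1$ maximizes $\kappa_1$ on $K\cap D$ and $Z_k\kappa_1(x_1)\ne0$ for all $k$.

Start from $(\kappa_1,x_1)=(\kappa,x_0)$, and suppose $Z\kappa_1(x_1)=0$ for some $Z=Z_k$. Subtracting a small multiple of $|x-x_1|^2$, we may assume that $x_1$ is the only maximizer. Let $\kappa^\tau$ be $\kappa_1$ composed with the time $\tau$ flow of $Z$, and let $x^\tau$ maximize $\kappa^\tau$ on $K\cap D$. Then $x^\tau\to x_1$ as $\tau\to0$. The flow lines are geodesics, so $\tau\mapsto\kappa^\tau(x)$ is strictly convex, with derivative $Z\kappa^\tau(x)$. If $Z\kappa^\tau(x^\tau)=0$ for a small $\tau\ne0$, then
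\[
\kappa^0(x_1)\ge\kappa^0(x^\tau)>\kappa^\tau(x^\tau)\ge\kappa^\tau(x_1)>\kappa^0(x_1),
\]
which is impossible. So we may replace $(\kappa_1,x_1)$ by $(\kappa^\tau,x^\tau)$. For small $\tau$, the inequalities $Z_l\kappa_1(x_1)\neq0$ already achieved persist. The claim follows after at most $N$ steps.

Choose $s_0>0$ with $\max_k\alpha_k(x_0)+2s_0<T_1$. There are $\tau_0>0$ and a neighborhood $O_1$ of $x_0$ such that, for $x\in O_1$, we have $\alpha_k(x)+2s_0<T_1$, and the segment $\{x+\tau\nu_0:0\le\tau\le\tau_0\}$ lies in $D$, has $g$-length less than $s_0$, and ends in $\{\kappa>\kappa(x_0)\}$. Take $x_1\in O_1$ and $\kappa_1$ as in the claim, with $\kappa_1$ strictly convex and $\nu_0\cdot\nabla\kappa_1>0$ on $D$.

If $x\in O_1$ and $\kappa_1(x)>\kappa_1(x_1)$, the segment from $x$ misses $K$. Theorem \ref{thm:tataru} on $O\setminus K$ then gives $U_k=U_k'$ at such $x$ for $t<T_1-s_0$. Both waves jump by a positive amount at their fronts, so $\alpha_k(x)=\alpha_k'(x)$, and $u_k(x,s)=u_k'(x,s)$ for $s<s_0$. Lemma \ref{lem:trans}, applied to $\kappa_1$ at $x_1$, yields $x_1\notin K$. This contradiction proves Proposition \ref{prop:local}. \qed

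\section{Proofs of Theorems \ref{thm:scalar} and \ref{thm:A}}\label{sec:A}

We begin with preparations that are also used in Section \ref{sec:g}. By Proposition \ref{prop:transfer}, $U_k$ and $U_k'$ are progressing waves near $\Bbar$, and they agree outside $\Bbar$ for $t<T$.

Choose $r_1<1$ so that $\L=\L'=\pa_t^2-\Delta$ for $|x|\ge r_1$. Add to $\kappa$ a smooth convex nondecreasing function of $|x|^2$ that vanishes for $|x|\le r_1$ and tends to $\infty$ as $|x|\to1$. The new $\kappa$ is strictly convex on $B$ and has compact sublevel sets. Its critical points are strict local minima. Put
\[
O_a=\R^n\setminus\{x\in B:\kappa(x)\le a\}.
\]
Let $x\in B\cap O_a$ and $v\cdot\nabla\kappa(x)\ge0$, $v\neq0$. Then $\kappa$ increases along the geodesic with initial data $(x,v)$. This geodesic stays in $O_a$ and leaves $\Bbar$ for good after a length at most $L$. Hence $O_a$ is connected, and Theorem \ref{thm:tataru} gives:
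\begin{equation}\label{eq:ucp}
\begin{gathered}
\text{a solution of }\L W=0\text{ on }O_a\times(-\infty,T)\text{ that vanishes for }x\notin\Bbar\\
\text{vanishes on }O_a\times(-\infty,T-L).
\end{gathered}
\end{equation}

Now suppose $\L\ne\L'$. Let $K\subset B$ be the support of the coefficients of $\L-\L'$, let $x_0$ maximize $\kappa$ on $K$, and put $a=\kappa(x_0)$. If $\nabla\kappa(x_0)=0$, then $x_0$ is an isolated point of $K$, which is impossible for the support of a continuous function. So $\nabla\kappa(x_0)\ne0$.

Since $\L=\L'$ on $O_a$, \eqref{eq:ucp} gives $U_k=U_k'$ on $O_a\times(-\infty,T-L)$. Moreover $T-L>\max_k\alpha_k(x_0)$. So Proposition \ref{prop:local} applies, in case (A) for Theorem \ref{thm:A}, and in case (C) or (R) for Theorem \ref{thm:scalar}. In case (C), the phases and the values $u_k(\cdot,0)$ agree because they do not depend on $c$. We conclude that $x_0\notin K$, a contradiction. \qed

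\section{Proof of Theorem \ref{thm:g}}\label{sec:g}

Call a smooth map $\Psi$ from an open set into $\R^n$ an {\em intertwiner} if it satisfies \eqref{eq:inter} there. Comparing principal symbols shows that $\Psi$ is a local isometry from $g$ to $g'$. So two intertwiners on a connected open set coincide if they agree on a nonempty open subset.

Let $I$ be the set of $a$ for which $O_a$ carries an intertwiner equal to the identity outside $B$. All large $a$ lie in $I$. It suffices to find $a\in I$ with $a<\min\kappa$. Indeed, $\Psi$ is then a proper local diffeomorphism of $\R^n$, hence a covering map, hence a diffeomorphism.

Suppose instead that $a:=\inf I\ge\min\kappa$. By uniqueness, the intertwiners on the sets $O_{a'}$, $a'>a$, define one intertwiner $\Psi$ on their union $O_a$. We will extend it further.

\smallskip\noindent\underline{Step 1: $\Psi(B\cap O_a)\subset B$.}
Suppose $x\in B\cap O_a$ and $z=\Psi(x)\notin B$. Since $n\ge2$, there is a $v\ne0$ with $v\cdot\nabla\kappa(x)\ge0$ and $z\cdot d\Psi(v)\ge0$. The $g$-geodesic $\gamma$ with initial data $(x,v)$ stays in $O_a$ and eventually leaves $B$. Its image is the $g'$-geodesic $z+t\,d\Psi(v)$, $t\ge0$. This half line avoids $B$, so it is also a $g$-geodesic, and it equals $\gamma(t)$ for large $t$. Hence the two geodesics coincide and $x=z$, a contradiction.

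\smallskip\noindent\underline{Step 2: the phases correspond.}
Apply \eqref{eq:ucp} to $U_k(x,t)-U_k'(\Psi(x),t)$. It vanishes on $O_a\times(-\infty,T-L)$. By Step 1, both terms are progressing waves on $B\cap O_a$, so $\alpha_k'\circ\Psi=\alpha_k$ there.

\smallskip\noindent\underline{Step 3: local extension.}
Let $\kappa(x_0)=a$. Near $x_0$, the set $O_a$ is either one side of a smooth hypersurface or a punctured ball. As $\Psi$ preserves lengths of curves, it has a limit $x_0'\in\Bbar$ at $x_0$.

By (c), we may relabel so that $\nabla\alpha_1,\dots,\nabla\alpha_n$ are independent at $x_0$. By Step 2 and continuity, their Gram matrix with respect to $A(x_0)$ equals that of $\nabla\alpha_1',\dots,\nabla\alpha_n'$ with respect to $A'(x_0')$. Therefore
\[
\widehat\Psi=(\alpha_1',\dots,\alpha_n')^{-1}\circ(\alpha_1,\dots,\alpha_n)
\]
is a diffeomorphism near $x_0$, and it agrees with $\Psi$ on $O_a$ near $x_0$.

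Let $\widehat\L$ be the pullback of $\L'$ by $\widehat\Psi$. It has the form \eqref{eq:L} with no zeroth order term, and it equals $\L$ on $O_a$ near $x_0$. Its progressing waves $U_k'(\widehat\Psi(x),t)$ have phases equal to $\alpha_k$ for $k\le n$. If $\nabla\kappa(x_0)\ne0$, then case (G) of Proposition \ref{prop:local} gives $\widehat\L=\L$ near $x_0$. If $\nabla\kappa(x_0)=0$, the same follows by continuity. So $\widehat\Psi$ is an intertwiner near $x_0$.

\smallskip\noindent\underline{Step 4: patching.}
Cover $\{\kappa=a\}$ by finitely many balls $B_i\subset B$ centered on this set, such that the extension $\widehat\Psi_i$ of Step 3 is valid on the concentric ball $3B_i$. If $B_i$ meets $B_l$ and $B_l$ is not the larger ball, then $B_l\subset3B_i$. The maps $\widehat\Psi_i$ and $\widehat\Psi_l$ agree on the nonempty open set $B_l\cap O_a$, hence on $B_l$. So $\Psi$ extends to an intertwiner on $O_a\cup\bigcup_iB_i$. This set contains $O_{a'}$ for some $a'<a$, contrary to the definition of $a$. \qed

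\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{prop:transfer}}

Write $\alpha=\alpha_\omega$, $U=U_\omega$, and let $\tau(p)=\sup\{r:\alpha(\gamma_p(r))=r\}$ be the cut time. We use the standard facts on the cut locus of a hypersurface in a complete manifold \cite{Sa,IT}. The function $\tau:P_\omega\to(-1,\infty]$ is continuous. The map $(p,r)\mapsto\gamma_p(r)$ is a diffeomorphism from $\{r<\tau(p)\}$ onto an open set $\mathcal U$. On $\mathcal U$, $\alpha=r$ is smooth and $\nabla_g\alpha=\dot\gamma_p$.

Conversely, if $\alpha(\gamma_p(r))=r$ and $\alpha$ is smooth near $\gamma_p(r)$, then $r<\tau(p)$. Indeed, $\dot\gamma_p(r)=\nabla_g\alpha$, and the integral curve of $\nabla_g\alpha$ continues $\gamma_p$ with $\alpha$ growing at unit rate.

\smallskip\noindent\underline{Smoothness on a shell implies regularity.}
Suppose only that $\alpha$ is smooth on $\{1<|x|<R_3\}$, and take $1<R_1<R_2<R_3$. The $p$ whose rays meet $\{|x|\le R_1\}$ form a closed disc $\Delta_0\subset P_\omega$. Let $\Delta_1\subset\Delta_0$ consist of those $p$ whose ray crosses $\{|x|=R_2\}$ outwards at a time $r<\tau(p)$. At such a crossing, $\gamma_p\cdot\dot\gamma_p\ge(R_2^2-R_1^2)^{1/2}$, and the ray never returns.

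The set $\Delta_1$ is open in $\Delta_0$, by transversality and the continuity of $\tau$. It is closed: the crossing times are values of $\alpha$ on a sphere, hence bounded, so a limit ray minimizes up to an outward crossing, and the converse above applies. It is nonempty, because a minimizing ray to $R_2\omega$ must pass through $B$.

Thus $\Delta_1=\Delta_0$. Every ray is therefore before its cut time while in $\{|x|\le R_1\}$, and this ball lies in $\mathcal U$. So $\omega$ is regular, and the statement on velocities in (a) holds.

\smallskip\noindent\underline{The rest of (a).}
This is the usual progressing wave construction; compare \cite[Proposition A.1]{ORS}. On $\mathcal U$, solve $\T f_0=0$ and $\T f_i=\E f_{i-1}$ along the rays, with $f_0=1$ and $f_i=0$ ($i\geq1$) for $x\cdot\omega\le-1$. Then $f_0$ is positive and independent of $c$. By Borel's lemma, choose a smooth $\hat u$ with $\pa_s^i\hat u(\cdot,0)=f_i$, and put $\hat U=\hat u(x,t-\alpha)H(t-\alpha)$.

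On $\mathcal U\times\R$, the function $\L(U-\hat U)$ is smooth, and $U-\hat U$ is smooth for $t<-1$. Over $\{|x|<R_1\}$, the wave front set of $U-\hat U$ lies on bicharacteristics above rays that are before their cut time. Followed backwards, these stay over $\mathcal U$ and reach $t<-1$. By propagation of singularities, $U-\hat U$ is smooth for $|x|<R_1$. It vanishes for $t<\alpha$, which proves (a).

\smallskip\noindent\underline{Proof of (b).}
Convolving $U-U'$ in $t$ gives a smooth solution of the free wave equation outside $B$, with zero Dirichlet data and zero past. By the energy estimate, $U=U'$ outside $\Bbar$ for $t<T$. Comparing singular supports gives $\alpha'=\alpha$ on a thin shell outside $\Bbar$, where $\alpha<T$. So $\alpha'$ is smooth on a shell, and $\omega$ is regular for $g'$. \qed

\subsection{Proof of Proposition \ref{prop:directions}}

Gale's lemma \cite{Ga} states that for $d\ge1$ there are $2d+n-1$ points on $S^{n-1}$ such that every open hemisphere contains at least $d$ of them. Take $d=n(n+1)/2$, which gives $n^2+2n-1$ points. By compactness, this property survives small perturbations of the points. The determinant of $d$ symmetric matrices $v_kv_k^T$ is a nonzero polynomial in the $v_k$. So we may also arrange that any $d$ of the points give a basis of the symmetric matrices. The resulting vectors satisfy \eqref{eq:half}, and so do all small perturbations and positive rescalings of them.

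(i) Let $\Omega$ be this set. If $A$ is $C^2$ close to $I$, then $(p,r)\mapsto\gamma_p(r)$ is uniformly $C^1$ close to $p+(r+1)\omega$ on $\{r<3\}$. It is thus a diffeomorphism onto its image. Near $\Bbar$ we have $\alpha_\omega<3$, so $\alpha_\omega$ is the $r$ component of the inverse map. Hence $\alpha_\omega$ is smooth near $\Bbar$ and $C^1$ close to $x\cdot\omega$, which gives (b)--(d).

Along unit speed geodesics in $\Bbar$, the second derivative of $|x|^2$ is close to $2$. This gives (a), and $T_*\le3+o(1)$ as $\ep\to0$. For the scalar statement, note that every open half space through $0$ contains one of the $n+1$ directions, and that this property is also stable.

(ii) Let $x\in\Bbar$ and $\|v\|_g=1$. By (a), the geodesic through $(x,v)$ leaves $\Bbar$ in backward time, so it is a ray for some $\omega$. By Proposition \ref{prop:transfer}(a), $v=\nabla_g\alpha_\omega(x)$. Thus the vectors $\nabla\alpha_\omega(x)$ point in every direction, and finitely many $\omega$ give \eqref{eq:half} at $x$, hence near $x$. Cover $\Bbar$ by finitely many such neighborhoods. Adding directions preserves \eqref{eq:half}, so the union of the corresponding sets works. \qed

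\subsection{Proof of Lemma \ref{lem:carleman}}\label{sub:carleman}

In this subsection $\nabla$, $\la\cdot,\cdot\ra$, $\operatorname{div}$ and $\square=\operatorname{div}\nabla$ refer to a pseudo-Riemannian metric $G$. For a constant $\lambda$ put $\vartheta=\square\varphi-2\lambda$ and
\[
\mathcal S=\square W+\sigma^2\la\nabla\varphi,\nabla\varphi\ra W,\qquad\mathcal A=-2\sigma\la\nabla\varphi,\nabla W\ra-\sigma\vartheta W .
\]
Then $\square_\sigma W=\mathcal S+\mathcal A-2\lambda\sigma W$. The product rule gives
\begin{align}
\mathcal S\mathcal A={}&\operatorname{div}J+2\sigma(\nabla^2\varphi-\lambda G)(\nabla W,\nabla W)\notag\\
&+2\sigma^3(\nabla^2\varphi+\lambda G)(\nabla\varphi,\nabla\varphi)\,W^2+\sigma W\la\nabla\vartheta,\nabla W\ra,\label{eq:ident}
\end{align}
where
\[
J=-2\sigma\la\nabla\varphi,\nabla W\ra\nabla W+\sigma\la\nabla W,\nabla W\ra\nabla\varphi-\sigma^3\la\nabla\varphi,\nabla\varphi\ra W^2\nabla\varphi-\sigma\vartheta W\nabla W .
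\]

\smallskip\noindent\underline{Proof of \eqref{eq:carl}.}
Take $G=-dt^2+g$, so that $P+\square$ has order one. Choose $\lambda>0$ with $\nabla_g^2\phi>\lambda g$ at $x_0$. At $x=x_0$, $s=0$, $\mu=0$, we have $\nabla\varphi=\nu\ne0$ and $\nabla^2\varphi=\nabla_g^2\phi-2\ep_0\,ds^2$. For small $\ep_0$, the form
\[
\nabla^2\varphi-\lambda G=(\nabla_g^2\phi-\lambda g)+\lambda\,dt^2-2\ep_0\,ds^2
\]
is positive definite there, and $(\nabla^2\varphi+\lambda G)(\nu,\nu)>0$. Both facts persist for small $r_0,\mu_0$. So for large $\sigma$, the terms following $\operatorname{div}J$ in \eqref{eq:ident} have integral at least $C^{-1}\sigma\|W\|_*^2$.

In the coordinates $(x,s)$, the volume form is $|g|^{1/2}dx\,ds$ and $\nabla s=-Z$. Hence the integral of $\operatorname{div}J$ over $s>0$ equals $\int_{s=0}\la J,Z\ra|g|^{1/2}dx$. At $s=0$,
\begin{gather*}
\la\nabla\varphi,\nabla W\ra=\nu_i\pa_iW-\mu ZW-(\pa_sW)Z\phi,\\
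\la\nabla W,\nabla W\ra=\|\nabla_gW_0\|_g^2-2(\pa_sW)ZW,\qquad\la\nabla\varphi,\nabla\varphi\ra=\|\nu\|_g^2-2\mu Z\phi .
\end{gather*}
On substituting, the terms containing $\pa_sW$ cancel. The boundary integral equals
\[
\sigma\cB(W_0)-\sigma\int\vartheta\,W_0\,ZW_0\,|g|^{1/2}dx,
\]
and the last term is at most $C\|W_0\|_1^2$ in size. Finally,
\[
2\int\mathcal S\mathcal A\le\int(\mathcal S+\mathcal A)^2\le C\|P_\sigma W\|_{0,Q}^2+C\|W\|_*^2 .
\]
Absorbing the last term gives \eqref{eq:carl}.

\smallskip\noindent\underline{Proof of \eqref{eq:transport}--\eqref{eq:ellcarl}.}
We have $Z_\sigma=Z-\sigma Z\phi$, and $Z\phi$ is bounded away from zero on $D_{r_0}$. Pairing $Z_\sigma F$ with $F$ gives $\sigma\|F\|_0\le C\|Z_\sigma F\|_0$. Commuting $Z_\sigma$ with derivatives of order up to $j$, or adding $\theta$, costs $C\|F\|_j$, which is absorbed. This proves \eqref{eq:transport}.

The estimate \eqref{eq:ell} follows from the $H^2$ estimate for $\E$, the bound $\|(\E_\sigma-\E)F\|_0\le C\sigma\|F\|_1$, and $\|F\|_1^2\le\|F\|_0\|F\|_2$.

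Now use \eqref{eq:ident} with $G=g$ and $\varphi=\phi$. There is no boundary term, so $\sigma\|F\|_1^2\le C\|\E_\sigma F\|_0^2$. With \eqref{eq:ell}, this gives $\|F\|_2\le C\sigma^{1/2}\|\E_\sigma F\|_0$. Apply this to $\sigma F$ and to each $\pa_iF$. The commutators contribute $C\sigma^{1/2}\|F\|_2\le C\sigma^{-1/2}\|F\|_3$, and \eqref{eq:ellcarl} follows. \qed

\subsection{Derivation of \eqref{eq:Zh}}\label{sub:ray}

Let $\alpha$ be one of the phases, and denote its derivatives by subscripts. Applying $a_{ij}\pa_i\pa_j$ to $a_{pq}\alpha_p\alpha_q=1$ gives
\[
2a_{ij}a_{pq}\alpha_q\alpha_{ijp}=-(a_{ij}\pa_i\pa_ja_{pq})\alpha_p\alpha_q-4a_{ij}(\pa_ia_{pq})\alpha_{pj}\alpha_q-2a_{ij}a_{pq}\alpha_{pi}\alpha_{qj}.
\]
This eliminates the third derivatives of $\alpha$ from $Z\theta=a_{pq}\alpha_q\pa_p(a_{ij}\alpha_{ij}+b_i\alpha_i)$. We obtain
\[
Z\theta=\nabla\alpha^TS\,\nabla\alpha+\Pi(\pa^{\le1}A,\ b,\ \nabla\alpha,\ \nabla^2\alpha),
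\]
where $\Pi$ is a universal polynomial and
\[
S_{pq}=-\tfrac12a_{ij}\pa_i\pa_ja_{pq}+\tfrac12(a_{pi}\pa_ib_q+a_{qi}\pa_ib_p).
\]
For $\E=\Delta_g$ this is a coordinate form of the Raychaudhuri equation. Subtract the same identity for $\L'$, and use $Z_kh_k=Z_k\theta_k-Z_k'\theta_k'-(Z_k-Z_k')\theta_k'$. This gives
\[
Z_kh_k=\nabla\alpha_k^T(S-S')\nabla\alpha_k+\mathcal O(\pa^{\le2}\bar\alpha_k,\ \pa^{\le1}\bar A,\ \bar b).
\]
In cases (A) and (G), take $M=S-S'$. In case (R), we have $\bar A=(1-\rho)A$ and $\bar b=0$, so
\[
S-S'=\tfrac12(a_{ij}\pa_i\pa_j\rho)A+\mathcal O(\pa^{\le1}\bar A).
\]
Since $\nabla\alpha_k^TA\nabla\alpha_k=1$, we take the scalar $M=\tfrac12a_{ij}\pa_i\pa_j\rho$. In all cases $\pa^{\le1}\bar A=\mathcal O(\pa^{\le2}\bar\alpha)$ by \eqref{eq:Abar}, and \eqref{eq:Zh} follows.

\end{document}
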